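\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times,bm}

\newcommand{\qedsymb}{\hfill{\rule{2mm}{2mm}}}
\newenvironment{proof}[1][]{\begin{trivlist}
\item[\hspace{\labelsep}{\bf\noindent Proof#1:\/}] }{\qedsymb\end{trivlist}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\E{{\bf E}}
\def\C{{\mathbb C}}
\def\one{{\bf 1}}
\def\bi{{\bm i}}
\def\bj{{\bm j}}
\def\lam{\lambda}
\def\Unif{{\cal U}}
\def\TVD#1{\Vert{#1}\Vert_{\rm TV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\fix}{fix}

\begin{document}
\title{Shuffling by rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the lattice shuffle, $n=Nm$ cards lie in $N$ rows and $m$ columns, and we
alternately permute every row and every column, uniformly and independently.
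H{\aa}stad proved that a bounded number of rounds mixes a square array. We show
that the exact number is four, for all arrays whose sides both tend to infinity.
The total variation distance from uniform tends to $1$ after two rounds, tends
to $\erf(1/4)=0.276\ldots$ after three, and is $O(n^{-1/2})$ after four. The deck
after three rounds encodes a random regular multigraph. We deduce that the
permutation model and the configuration model are contiguous whenever the
degree tends to infinity, however fast. Contiguity was previously known for
fixed degree. The proof builds a test function from an eigenfunction of the
two-card chain and shows that it asymptotically determines the whole likelihood
ratio. The main tool for this is a comparison of $k$ cards with $k$ independent
particles.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
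%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A large random permutation can be assembled from small ones by shuffling blocks
of cards according to a fixed schedule. In such schemes it is usually easy to
see when one card becomes uniform. It is much harder to see when the whole deck
does, since cards that have visited the same block are dependent. Even when the
order of the mixing time is known, its value seldom is.

The basic example is the {\it lattice shuffle}, in which the cards lie in a
rectangular array and the blocks are alternately the rows and the columns. A
single card is exactly uniform after two rounds. H{\aa}stad~\cite{Has1,Has2}
proved that, on a square array, a bounded number of rounds mixes the whole deck.
The smallest such number has remained unknown. The same geometry underlies
recent work on the Thorp shuffle~\cite{OA1,OA2}. For nearly square arrays of $n$
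cards, the compatibility theorem of~\cite{OA1} bounds the second moment of the
density after three rounds by $\exp(O(n^{0.54}))$.

That second moment also governs a problem about random graphs. There are two
standard ways to produce a random regular multigraph. The {\it configuration
model\/} pairs half-edges uniformly at random, and the {\it permutation model\/}
superposes independent uniform permutations. For fixed degree, models of these
two kinds are {\it contiguous}: an event has probability tending to zero in one
exactly when it does in the other. This is due to Janson~\cite{Janson} and to
Molloy, Robalewska, Robinson and Wormald~\cite{MRRW} for unions of matchings,
and to Greenhill, Janson, Kim and Wormald~\cite{GJKW} for permutations. Their
second moment calculations use Laplace's method in a dimension that grows with
the degree. For growing degree the permutation model has therefore been analyzed
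separately; see for instance~\cite{DJPP,BKY,BCZ}. For simple graphs there has
been recent progress on related decompositions~\cite{IMSZ}, including results on
unions of disjoint matchings when the degree is at most a small power of the
number of vertices~\cite{HLMPW}. As far as we know, no contiguity theorem for
the permutation model covers all growing degrees.

In this paper we settle both questions. We prove that the second moment after
three rounds converges to $e^{1/2}$ for arrays of every shape, and we identify
the limit of the density itself. It follows that four rounds are necessary and
sufficient, and that the two graph models are contiguous for every degree
tending to infinity.

Our test function resembles the one with which Mossel, Peres and Sinclair~\cite{MPS}
bounded the mixing time of the cyclic-to-random shuffle from below, following
Wilson~\cite{Wilson}. They take an eigenfunction of the chain followed by one
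card, correlate its values at the initial and current positions of all the
cards, and control the resulting sum by comparing two cards with two independent
particles. Here one card retains no information, so we take the eigenfunction
from the chain followed by a pair. This gives the lower bound.

For the upper bound we compare $k$ cards with $k$ independent
particles, for $k$ up to a small multiple of $n$. We subtract the
kernels of smaller sets of cards and count forests of interactions, a device
also used in~\cite{OA1}. The remaining representations of the symmetric group
are handled by averaging a product of matrix entries over two unitary groups.
The closest precedents for that step are the row--column overlap bounds
of~\cite{OA2} and the spectrum estimation argument of Keyl and
Werner~\cite{KW}. Finally, as in the small subgraph conditioning method of
Robinson and Wormald~\cite{RW,Janson}, we identify the density by showing that
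the test function accounts for all of its second moment.

Three features of the argument may be of use elsewhere.
\begin{itemize}
\item A test function designed for a lower bound can determine the likelihood
ratio, once the comparison with independent particles is made uniform in the
number of cards.
\item The weights that arise from sampling without replacement in a block are
the moments of one random variable attached to that block. This turns an
alternating sum over sets of cards into a product.
\item On the representations out of reach of that comparison, the inequality of
the arithmetic and geometric means gives an estimate that is accurate enough.
\end{itemize}

\subsection{Statement of main results}

Let $n=Nm$, and place one card in each cell of an array with $N$ rows and $m$
columns. In an odd round the cards of each row are permuted uniformly at random,
and in an even round those of each column are. All these permutations are
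independent. Let $\sigma_t\in S_n$ send the initial cell of each card to its cell
after $t$ rounds. Write $\mu_t$ for the law of $\sigma_t$ and $\Unif$ for the
uniform law on $S_n$. Throughout, limits are taken as $\min(N,m)\to\infty$, with
{\it no relation assumed between $N$ and $m$}.

\begin{Theorem}\label{th:mix}
The lattice shuffle satisfies
$$\TVD{\mu_2-\Unif}\to1,\qquad \TVD{\mu_3-\Unif}\to\erf(1/4)=0.276\ldots$$
If $\min(N,m)$ is large enough, then $\TVD{\mu_t-\Unif}\le(2/n)^{(t-3)/2}$ for
all $t\ge4$.
\end{Theorem}

For $\sigma\in S_n$, let $T_{ii'}(\sigma)$ be the number of cards that $\sigma$
takes from row $i$ to row $i'$. Put
\begin{equation}\label{eq:defF}
F(\sigma)=\sum_{i,i'}\binom{T_{ii'}(\sigma)}2-\frac{n(m-1)^2}{2(n-1)},
\qquad G=\frac{\sqrt2}{m}F .
\end{equation}
Let $Z$ be a standard normal variable and let $\Lambda=\exp(Z/\sqrt2-1/4)$.

\begin{Theorem}\label{th:density}
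Let $f$ be the density of $\mu_3$ with respect to $\Unif$. Then
$\E_\Unif f^2\to e^{1/2}$. Under $\Unif$, the variable $G$ converges in law to
$Z$, and
$$f-\exp\bigl(G/\sqrt2-1/4\bigr)\to0\quad\mbox{in probability.}$$
In particular, $f$ converges in law to $\Lambda$.
\end{Theorem}

We next define the graph models, in which loops and multiple edges are kept. The
{\bf bipartite configuration model} of degree $m$ has $N$ vertices on each side,
each with $m$ half-edges, and joins the two sets of half-edges by a uniform
bijection. The {\bf configuration model} of degree $2m$ has $N$ vertices, each
with $2m$ half-edges, and pairs all half-edges uniformly. Let
$\pi_1,\ldots,\pi_m$ be independent uniform permutations of $[N]$. The
{\bf bipartite permutation model} joins $i$ on the left to $\pi_j(i)$ on the
right, for all $i$ and $j$. The {\bf permutation model} of degree $2m$ has vertex
set $[N]$ and edges $\{i,\pi_j(i)\}$.

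\begin{Theorem}\label{th:graphs}
Let $N\to\infty$, and let $m=m(N)$ tend to infinity at any rate.
\begin{itemize}
\item[(a)] The bipartite permutation and configuration models of degree $m$ are
contiguous, and their total variation distance tends to $\erf(1/4)$. If $Y$
counts the proper edge colorings of the bipartite configuration model with $m$
colors, then $Y/\E Y$ converges in law to $\Lambda$.
\item[(b)] The permutation and configuration models of degree $2m$ are
contiguous.
\end{itemize}
\end{Theorem}

\noindent{\bf Remark.} Each fixed even degree at least $4$ is covered
by~\cite{GJKW}. By passing to subsequences, (b) therefore holds for every
sequence $m(N)\ge2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A lower bound for three rounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The behavior of a pair of cards}

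Two distinct uniformly chosen cells lie in the same row with probability
$\theta=(m-1)/(n-1)\le1/N$. For distinct cells $a,b$ define
$$g(a,b)=\one\{a\mbox{ and }b\mbox{ are in the same row}\}-\theta,$$
and set $g(a,a)=0$. Then
\begin{equation}\label{eq:g}
\sum_b g(a,b)=0,\qquad \sum_b|g(a,b)|\le2m,\qquad
\sum_{a,b}g(a,b)^2=n(m-1)(1-\theta).
\end{equation}

The probability that two cards share a row after three rounds depends only on
whether they shared one at the start. This defines a chain with two states, and
$g$ is its eigenfunction of mean zero. Two cards from the same row are in
different columns after the first round, so the second round sends them to
independent rows. The eigenvalue is thus $(1/N-\theta)/(1-\theta)=1/n$, that is,
\begin{equation}\label{eq:eigen}
\E\,g(\sigma_3(a),\sigma_3(b))=\frac1n\,g(a,b).
\end{equation}

\subsection{The test function}

The sum in~(\ref{eq:defF}) counts the pairs of cards that share a row both before
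and after $\sigma$. Expanding the product shows that
$$F(\sigma)=\sum_{\{a,b\}}g(\sigma(a),\sigma(b))\,g(a,b),$$
the sum being over unordered pairs. This has the form of the test function of~\cite{MPS}, with
a pair in place of a card. By (\ref{eq:g}) and~(\ref{eq:eigen}),
\begin{equation}\label{eq:mean}
\E_\Unif F=0,\qquad \E_{\mu_3}F=\frac{(m-1)(1-\theta)}2,\qquad
\E_{\mu_3}G\to\frac1{\sqrt2}.
\end{equation}
Only the second of the three rounds changes the row of a card. If it applies
$\pi_j$ to column $j$, then
\begin{equation}\label{eq:table}
T_{ii'}(\sigma_3)=\#\{j:\pi_j(i)=i'\}.
\end{equation}

\subsection{The moments of $F$}

\begin{Lemma}\label{lem:cltmu}
Under $\mu_3$, the variable $G$ converges in law to $Z+1/\sqrt2$.
\end{Lemma}

\begin{proof}
Let $\chi=\fix-1$, an irreducible character of $S_N$ of degree $N-1$.
By~(\ref{eq:table}),
$$F-\E F=\sum_{j<j'}\chi(\pi_j^{-1}\pi_{j'}).$$
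Each term in the expansion of the $p$th moment corresponds to a multigraph with
$p$ edges whose vertices are columns. The term vanishes if some vertex has degree
one. All terms are bounded in terms of $p$, by H\"older's inequality and the
bounded moments of $\fix$. The terms with fewer than $p$ vertices thus
contribute $O(m^{p-1})$.

In the remaining terms every degree is two, so the multigraph is a disjoint union
of cycles. By orthogonality of characters, a cycle of length $\ell$ contributes
the factor $(N-1)^{2-\ell}$. Terms containing a cycle of length at least three
therefore contribute $O(m^p/N)$. The unions of double edges contribute
$(1+o(1))(p-1)!!\,(m^2/2)^{p/2}$ when $p$ is even, and do not occur when $p$ is
odd. So the moments of $G-\E G$ tend to those of $Z$, and (\ref{eq:mean})
finishes the proof.
\end{proof}

\begin{Lemma}\label{lem:cltU}
Under $\Unif$, the variable $G$ converges in law to $Z$.
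\end{Lemma}

\begin{proof}
Expand $(2F)^p$ as a sum over $p$ ordered pairs of cells, and group the terms by
the pattern of equalities among the $2p$ cells. A pattern is a loopless
multigraph $\Gamma$ with $p$ labelled, oriented edges and, say, $v$ vertices.
Let $\hom(\Gamma)$ be the sum, over all maps from its vertices to cells, of the
product of $g$ over its edges. Let $\inj(\Gamma)$ be the same sum over injective
maps. With $(n)_v=n(n-1)\cdots(n-v+1)$, we have
$$\E_\Unif(2F)^p=\sum_\Gamma\frac{\inj(\Gamma)^2}{(n)_v}.$$
By M\"obius inversion, $\inj(\Gamma)$ is $\hom(\Gamma)$ plus a fixed linear
combination of the numbers $\hom(\Gamma')$, where $\Gamma'$ is obtained from
$\Gamma$ by identifying vertices.

Consider any such $\Gamma'$, or $\Gamma'=\Gamma$, and suppose that it has $v'$
vertices and $c$ components. If it has a loop or a vertex of degree one, then
$\hom(\Gamma')=0$ by~(\ref{eq:g}). Otherwise $2c\le v'\le p$. Summing along a
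spanning forest gives $|\hom(\Gamma')|\le n^c(2m)^{v'-c}$, and so
$$\hom(\Gamma')^2/n^v=O\bigl(m^{v'}N^{2c-v'}n^{v'-v}\bigr).$$
This is $o(m^p)$ unless $v=v'=p=2c$, which means that $\Gamma'=\Gamma$ is a union
of disjoint double edges. For even $p$ there are $(p-1)!!\,2^{p/2}$ such
patterns, and by~(\ref{eq:g}) each contributes $(1+o(1))m^p$. Hence the moments
of $G$ tend to those of $Z$.
\end{proof}

These two lemmas already show that $\liminf\TVD{\mu_3-\Unif}\ge\erf(1/4)$, the
distance between the two normal limits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An upper bound for the second moment}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove that $\limsup\E_\Unif f^2\le e^{1/2}$, and deduce
Theorems \ref{th:mix} and~\ref{th:density}. The letter $C$ denotes an absolute
constant whose value may change. For an operator, $\|\cdot\|_p$ is the Schatten
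norm, so $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $\|\cdot\|_\infty$ is the
operator norm. We use standard representation theory as in~\cite{Sagan,FH}.

\subsection{Decomposition by levels}

Let $H_1\cong(S_m)^N$ and $H_2\cong(S_N)^m$ be the groups that preserve the rows
and the columns. In any unitary representation of $S_n$, the averages $Q_1$ and
$Q_2$ over these groups are orthogonal projections. Put $P=Q_1Q_2Q_1$. Let
$P_\lam$ be its matrix in the irreducible representation $S^\lam$, of dimension
$d_\lam$. As in~\cite{DS}, Plancherel's formula gives
\begin{equation}\label{eq:planch}
\E_\Unif\Bigl(\frac{d\mu_t}{d\Unif}\Bigr)^2=\sum_\lam d_\lam\tr P_\lam^{\,t-1},
\qquad t\ge2 .
\end{equation}
Since $\tr P_\lam^s=\tr(Q_1Q_2)_\lam^s$, each term is unchanged when $N$ and $m$
are exchanged. By Young's rule, $P_\lam=0$ unless $\lam$ has at most $\min(N,m)$
rows. Since $H_1\cap H_2$ is trivial, the case $t=2$ and Stirling's formula give
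\begin{equation}\label{eq:two}
\sum_\lam d_\lam\tr P_\lam=\frac{n!}{|H_1||H_2|}\le e\sqrt n\,e^n\le e^{2n}.
\end{equation}

The {\it level\/} of $\lam$ is $n-\lam_1$. Define
$$W_k=\sum_{\lam:\ n-\lam_1=k}d_\lam\tr P_\lam^2,\qquad\mbox{so that}\qquad
\E_\Unif f^2=\sum_{k\ge0}W_k,\quad W_0=1 .$$

Let $\Omega_k$ be the set of ordered $k$-tuples of distinct cells. Let
$V_k\subset\ell^2(\Omega_k)$ consist of the functions whose sum over any one
coordinate, with the others held fixed, is zero. Suppose that $\lam$ has level
$k$, and let $\bar\lam$ be $\lam$ without its first row. By the branching rule,
$S^\lam$ occurs $d_{\bar\lam}$ times in $\ell^2(\Omega_k)$ and does not occur in
$\ell^2(\Omega_{k-1})$. All its copies therefore lie in $V_k$. Counting tableaux
gives $d_\lam\le\binom nk d_{\bar\lam}$. Hence
\begin{equation}\label{eq:Wk}
W_k\le\binom nk\,\bigl\|\,Q_1Q_2|_{V_k}\bigr\|_4^4 .
\end{equation}

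\subsection{Comparison with independent particles}

Follow cards $a=1,\ldots,k$ through a row round and then a column round. Suppose
that card $a$ starts in row $i_a$ and ends in column $j_a$. Between the two rounds
it must occupy the cell $(i_a,j_a)$, which we call {\it its cell}. Write
$\bi=(i_a)\in[N]^k$ and $\bj=(j_a)\in[m]^k$. Let $r_i$ be the number of $a$ with
$i_a=i$, and $c_j$ the number with $j_a=j$. Call $(\bi,\bj)$ {\it feasible\/} if
all $r_i\le m$ and all $c_j\le N$. The transition probability is
$$n^{-k}\,\one\{\mbox{the $k$ cells are distinct}\}
\prod_i\frac{m^{r_i}}{(m)_{r_i}}\prod_j\frac{N^{c_j}}{(N)_{c_j}} .$$
For independent particles it would be $n^{-k}$.

Take independent variables $\xi_i=m/\Gamma_i$ and $\eta_j=N/\Gamma'_j$, where
$\Gamma_i$ and $\Gamma_j'$ have Gamma distributions with scale $1$ and shapes
$m+1$ and $N+1$. Then
\begin{equation}\label{eq:xi}
\E\,\xi_i^r=\frac{m^r}{(m)_r}\le e^r\qquad(0\le r\le m),
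\end{equation}
and similarly for $\eta_j$. For $S\subset[k]$ put
$$w_S(\bi,\bj)=\one\{\mbox{the cells of the cards in $S$ are distinct}\}\;
\E\prod_{a\in S}\xi_{i_a}\eta_{j_a}.$$
The transition probability is then $n^{-k}w_{[k]}$. For feasible $(\bi,\bj)$
define
\begin{equation}\label{eq:K}
K(\bi,\bj)=\sum_{S\subset[k]}(-1)^{k-|S|}w_S(\bi,\bj)
=\E\prod_{(i,j):\ s_{ij}\ge1}(-1)^{s_{ij}-1}\bigl(s_{ij}\,\xi_i\eta_j-1\bigr),
\end{equation}
where $s_{ij}$ is the number of cards whose cell is $(i,j)$. The second form
holds because $S$ may contain at most one card from each cell. Set $K=0$ on
infeasible pairs.

If $S\ne[k]$, then $w_S$ does not depend on one of the cards, so as a kernel on
$\Omega_k$ it annihilates $V_k$. Thus $Q_1Q_2|_{V_k}$ is a compression of the
matrix $n^{-k}K$, indexed by all $k$-tuples of cells. This matrix has the same
nonzero singular values as the integral operator with kernel $K$ for the uniform
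probability measures on $[N]^k$ and $[m]^k$. Writing $K$ for that operator too,
we obtain from~(\ref{eq:Wk})
\begin{equation}\label{eq:WK}
W_k\le\binom nk\|K\|_4^4 .
\end{equation}
For $k=1$ we have $K=0$, so $W_1=0$.

The next lemma says that $K$ is small unless every card interacts with another.
Let $x_a=r_{i_a}-1$ and $y_a=c_{j_a}-1$ be the numbers of other cards in the row
and in the column of the cell of $a$. Define
$$\phi_a=\begin{cases}1&\mbox{if $a$ shares its cell with another card,}\\
\sqrt{x_a/m}+\sqrt{y_a/N}&\mbox{otherwise.}\end{cases}$$
On feasible pairs, $\phi_a\le2$.

\begin{Lemma}\label{lem:point}
For all $(\bi,\bj)$ we have $|K(\bi,\bj)|\le C^k\prod_a\phi_a$.
\end{Lemma}

\begin{proof}
We first show that, for integers $u,v\ge0$ and $1\le r\le m$ with $u+v\le r$,
\begin{equation}\label{eq:central}
\bigl|\E\,(\xi_i-1)^u\xi_i^v\bigr|\le C^r\Bigl(\frac{r-1}m\Bigr)^{u/2}.
\end{equation}
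For $r=1$ this follows from $\E\xi_i=1$, so let $r\ge2$. If $r>m/2$, then
$(r-1)/m\ge1/4$, while the left side is at most $2^ue^r$ by~(\ref{eq:xi}). If
$r\le m/2$, write the integrand as $((m-\Gamma_i)/m)^u\xi_i^{u+v}$. As $\Gamma_i$
is a sum of $m+1$ independent standard exponentials, we have
$\E(m-\Gamma_i)^{2u}\le(Cum)^u$. The Cauchy--Schwarz inequality
and~(\ref{eq:xi}) now give~(\ref{eq:central}), because $u\le2(r-1)$. The same
bound holds for $\eta_j$, with $N$ in place of $m$.

In~(\ref{eq:K}), write the factor of each singly occupied cell as
$(\xi_i-1)\eta_j+(\eta_j-1)$, leave each other factor as a sum of its two terms,
and multiply out. There are at most $2^k$ terms, with coefficients at most $2^k$.
The expectation of each term factors over rows and columns, and we
apply~(\ref{eq:central}) with $r=r_i$ or $r=c_j$. Up to a total factor $C^k$, a
card $a$ that is alone in its cell contributes $\sqrt{x_a/m}$ if its first
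summand was chosen, and $\sqrt{y_a/N}$ if its second was. Summing over the
choices proves the lemma.
\end{proof}

From now on $\bi$ and $\bj$ are independent and uniform, so all remaining
estimates concern independent particles.

\begin{Lemma}\label{lem:forest}
Place $k$ particles in $b$ boxes. Those in a set $S$ are placed independently and
uniformly, and the others are placed arbitrarily in advance. Let $z_a$ be the
number of other particles in the box of $a$, and let $\kappa=k/b$. Then
$$\E\prod_{a\in S}z_a\le\bigl(4\max(\kappa,\sqrt\kappa)\bigr)^{|S|},\qquad
\E\prod_{a\in S}\sqrt{z_a}\le\bigl(4\sqrt\kappa\bigr)^{|S|}.$$
\end{Lemma}

\begin{proof}
The first product counts the maps $\rho:S\to[k]$ without fixed points such that
each $a\in S$ is in the same box as $\rho(a)$. If $\rho$ has $c$ cycles, then
$c\le|S|/2$. Choose a root on each cycle and delete the arrow leaving it. The
other arrows form a forest, so the probability that $\rho$ is counted is
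$b^{-(|S|-c)}$.

There are at most $2^{|S|}$ sets of roots. Given a set of $c$ roots, there are at
most $k^{|S|-c}$ forests. Each root is mapped into its own tree, so the number of
ways to restore the deleted arrows is at most the product of the sizes of those
trees, which is at most $2^{|S|}$. This proves the first bound. The second
follows from it, by $\sqrt{z_a}\le z_a$ if $\kappa\le1$ and by Jensen's
inequality if $\kappa>1$.
\end{proof}

Define
$$A(\bi)=\prod_a\Bigl(\frac{x_a}m+\frac kn\Bigr)^{1/2},\qquad
B(\bj)=\prod_a\Bigl(\frac{y_a}N+\frac kn\Bigr)^{1/2}.$$

\begin{Lemma}\label{lem:rowsum}
For every $\bi$, both $\E_\bj|K|$ and $\E_\bj K^2$ are at most $C^kA(\bi)$. For
every $\bj$, both $\E_\bi|K|$ and $\E_\bi K^2$ are at most $C^kB(\bj)$.
\end{Lemma}

\begin{proof}
By symmetry it is enough to prove the first statement, and we may assume that all
$r_i\le m$. By Lemma~\ref{lem:point} and the bound $\phi_a\le2$, both $|K|$ and
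$K^2$ are at most
$$C^k\sum_{S_0,S_1,S_2}\one_{E(S_0)}\prod_{a\in S_1}\sqrt{x_a/m}
\prod_{a\in S_2}\sqrt{y_a/N}.$$
Here the sum is over the $3^k$ ordered partitions of $[k]$ into three sets, and
$E(S_0)$ is the event that each card of $S_0$ shares its cell with another card
of $S_0$.

First average over $j_a$ for $a\in S_2$. These variables do not affect $E(S_0)$.
By Lemma~\ref{lem:forest} with $b=m$, the last product has mean at most
$(4\sqrt{k/n})^{|S_2|}$.

The event $E(S_0)$ is an intersection of independent events, one for each row. If
a row contains $r$ cards of $S_0$, its event has probability at most
$(4\sqrt{r/m})^r$, by Lemma~\ref{lem:forest} applied to these cards alone. The
probability is zero if $r=1$, and if $r\ge2$ then $r\le2x_a$ for each of the $r$
cards. So $E(S_0)$ has probability at most $\prod_{a\in S_0}4\sqrt{2x_a/m}$. Every
term of the sum thus has mean at most $C^kA(\bi)$.
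\end{proof}

\subsection{The low levels}

\begin{Lemma}\label{lem:low}
Let $1\le k\le n$ and $\epsilon=\max(1/k,\,1/N,\,1/m,\,k/n)$. Then
$W_k\le(C\epsilon^{1/4})^k$.
\end{Lemma}

\begin{proof}
Put
$$p=\Bigl(\frac kn\Bigr)^{k/2},\qquad
\alpha=\Bigl(\frac{\max(1,k/N)}m\Bigr)^{k/2},\qquad
\beta=\Bigl(\frac{\max(1,k/m)}N\Bigr)^{k/2},$$
so that $\alpha\beta=p\,\epsilon^{k/2}$. With $\kappa=k/N$ we have
$$A\le m^{-k/2}\prod_a(\sqrt{x_a}+\sqrt\kappa),\qquad
A^2=m^{-k}\prod_a(x_a+\kappa).$$
Multiply out and apply Lemma~\ref{lem:forest} with $b=N$. This, and the same
argument for $B$, gives
\begin{equation}\label{eq:AB}
\E A\le C^kp,\qquad \E A^2\le C^kp\,\alpha,\qquad \E B^2\le C^kp\,\beta .
\end{equation}

Let $L=\epsilon^{-k/8}$, and write $K=K_0+K_1+K_2$. Here $K_0$ is the restriction
of $K$ to $\{A\le L\alpha,\ B\le L\beta\}$, $K_1$ is its restriction to
$\{A>L\alpha\}$, and $K_2$ is the rest, on which $B>L\beta$. By
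Lemma~\ref{lem:rowsum} and~(\ref{eq:AB}),
$$\|K_1\|_4^2\le\|K_1\|_2^2\le C^k\,\E\bigl[A\,\one\{A>L\alpha\}\bigr]
\le C^kp/L,$$
and the same holds for $K_2$. For $K_0$, Lemma~\ref{lem:rowsum} gives
$\|K_0\|_2^2\le C^kp$. Together with the Schur test it also gives
$$\|K_0\|_\infty^2\le\max_\bi\E_\bj|K_0|\cdot\max_\bj\E_\bi|K_0|
\le C^kL^2\alpha\beta .$$
Since $\|K_0\|_4^4\le\|K_0\|_\infty^2\|K_0\|_2^2$, we conclude that
$$\|K\|_4^4\le C^kp^2\bigl(L^2\epsilon^{k/2}+L^{-2}\bigr)
=2C^kp^2\epsilon^{k/4}.$$
Now use~(\ref{eq:WK}) and $\binom nk\le e^k/p^2$.
\end{proof}

For bounded $k$ we need the exact constant. It comes from configurations in which
the cards collide in pairs.

\begin{Lemma}\label{lem:fixed}
Fix $k\ge1$. If $k$ is odd, then $W_k\to0$. If $k=2\ell$, then
$\limsup W_k\le2^{-\ell}/\ell!$.
\end{Lemma}

\begin{proof}
In this proof the implied constants depend on $k$. Let $E_0$ be the event that
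every occupied cell is the cell of exactly two cards. For $a\ne b$ put
$$\psi(a,b)=\one\{i_a=i_b,\ j_a=j_b\}+\frac{\one\{i_a=i_b\}}m
+\frac{\one\{j_a=j_b\}}N .$$
Then $\psi\le3$, and the mean of $\psi(a,b)$ given the cell of $b$ is $3/n$. By
Lemma~\ref{lem:point},
$$K^2=O\Bigl(\sum_\rho\prod_a\psi(a,\rho(a))\Bigr),$$
where $\rho$ ranges over the maps $[k]\to[k]$ without fixed points.

If $\rho$ has $c$ cycles, then deleting one arrow from each shows that its term
has mean $O(n^{-(k-c)})$. This is $o(n^{-k/2})$ unless $\rho$ is an involution.
For an involution the term is a product of $k/2$ independent factors
$\psi(a,b)^2$. Each has mean $O(1/n)$, of which only $o(1/n)$ comes from the case
where $a$ and $b$ have different cells. If all $k/2$ pairs do share cells and
$E_0$ fails, then two of the pairs have the same cell, and this has probability
$O(n^{-k/2-1})$. Hence
$$\|K\one_{E_0^c}\|_4^2\le\|K\one_{E_0^c}\|_2^2=o(n^{-k/2}).$$
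For odd $k$ the event $E_0$ is empty, and (\ref{eq:WK}) gives $W_k\to0$.

Let $k=2\ell$. Fixed moments of $\xi_i$ and $\eta_j$ tend to $1$, so
(\ref{eq:K}) gives $|K|=1+o(1)$ uniformly on $E_0$. For a perfect matching $M$ of
$[k]$, let $u_M(\bi)$ and $v_M(\bj)$ be the indicators that $\bi$ and $\bj$,
respectively, are constant on the pairs of $M$. Then
$$|K|\one_{E_0}\le(1+o(1))\sum_Mu_M(\bi)v_M(\bj).$$
The fourth power of the norm $\|\cdot\|_4$ is an average of products of four
entries, so it is monotone under entrywise domination. We have
$\langle u_M,u_M\rangle=N^{-\ell}$, and $\langle u_M,u_{M'}\rangle\le N^{-\ell-1}$
for $M\ne M'$. The same holds for the $v_M$, with $m$ in place of $N$. Therefore
$$\Bigl\|\sum_Mu_M\otimes v_M\Bigr\|_4^4=(1+o(1))\,(k-1)!!\;n^{-k}.$$
By the triangle inequality and~(\ref{eq:WK}), we get
$\limsup W_k\le(k-1)!!/k!=2^{-\ell}/\ell!$.
\end{proof}

\subsection{The high levels}

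Lemma~\ref{lem:low} is useless once $k$ is a large enough fraction of $n$. For
these levels we bound each trace separately. By symmetry we assume in this
subsection that $2\le m\le N$. For a partition $\lam$ of $n$ with at most $m$
rows, put
$$D(\lam)=\prod_i\binom{\lam_i+N}{N}.$$
Products over $i$ are taken over the nonempty rows of $\lam$. We will use the
inequality $\prod\binom{a_i}{b_i}\le\binom{\sum a_i}{\sum b_i}$. We will also use
the following consequence of the hook length formula, which holds because every
leg has length less than $m$:
\begin{equation}\label{eq:hook}
\frac{n!}{d_\lam}\le\prod_i\lam_i!\binom{\lam_i+m}m .
\end{equation}

\begin{Lemma}\label{lem:amgm}
If $\lam$ has at most $m$ rows, then $d_\lam\tr P_\lam\le D(\lam)^5$.
\end{Lemma}

\begin{proof}
Index $n$ tensor factors by the cells $(i,j)$, and let
$$x=\bigotimes_{(i,j)}e_i\in(\C^N)^{\otimes n},\qquad
y=\bigotimes_{(i,j)}e_j\in(\C^m)^{\otimes n}.$$
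For every $N\times m$ matrix $X$ we have
$\langle x,X^{\otimes n}y\rangle=\prod_{i,j}X_{ij}$.

By Schur--Weyl duality, $(\C^N)^{\otimes n}=\bigoplus_\nu S^\nu\otimes R_\nu^N$.
Here the $R^N_\nu$ are inequivalent irreducible representations of the unitary
group $U(N)$, and their dimensions are the Schur function values $s_\nu(1^N)$.
The same holds with $m$ in place of $N$. In these decompositions $X^{\otimes n}$
acts as $\bigoplus_\nu I\otimes X_\nu$, where $\|X_\nu\|_2^2$ is $s_\nu$
evaluated at the eigenvalues of $X^*X$.

Regard the components $x_\nu$ and $y_\nu$ as matrices with rows indexed by a basis
of $S^\nu$. For $\sigma\in S_n$ we have
$\one\{\sigma\in H_1\}=\langle x,\sigma x\rangle=\sum_\nu\tr(\sigma x_\nu x_\nu^*)$.
Fourier inversion, and the same argument for $y$, give
$$x_\nu x_\nu^*=\frac{d_\nu|H_1|}{n!}\,Q_{1,\nu},\qquad
y_\nu y_\nu^*=\frac{d_\nu|H_2|}{n!}\,Q_{2,\nu}.$$
Hence $\|x_\nu^*y_\nu\|_2^2=d_\nu^2|H_1||H_2|\tr P_\nu/n!^2$.

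Let $U\in U(N)$ and $V\in U(m)$ be independent and Haar distributed. The $\nu$
component of $\langle x,(UXV)^{\otimes n}y\rangle$ is the pairing of
$U_\nu X_\nu V_\nu$ with $x_\nu^*y_\nu$. Schur orthogonality on $U(N)\times U(m)$
yields
\begin{equation}\label{eq:haar}
\E\prod_{i,j}|(UXV)_{ij}|^2=\sum_\nu
\frac{\|X_\nu\|_2^2}{s_\nu(1^N)\,s_\nu(1^m)}\cdot
\frac{d_\nu^2|H_1||H_2|}{n!^2}\tr P_\nu ,
\end{equation}
where $\nu$ ranges over the partitions with at most $m$ rows.

Take $X$ diagonal, with entries $\sqrt{\lam_1},\ldots,\sqrt{\lam_m}$. The $n$
numbers $|(UXV)_{ij}|^2$ then have sum $n$, so their product is at most $1$. All
terms on the right of~(\ref{eq:haar}) are nonnegative, and we keep only
$\nu=\lam$. The leading monomial of $s_\lam$ gives
$\|X_\lam\|_2^2\ge\prod_i\lam_i^{\lam_i}$. Bounding the number of semistandard
tableaux row by row gives $s_\lam(1^m)\le s_\lam(1^N)\le D(\lam)$. With
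(\ref{eq:hook}) and~(\ref{eq:two}), we obtain
$$d_\lam\tr P_\lam\le\frac{n!}{|H_1||H_2|}\;D(\lam)^3
\prod_i\frac{\lam_i!}{\lam_i^{\lam_i}}
\le e\sqrt n\;D(\lam)^3\prod_ie\sqrt{\lam_i}.$$
In the last step, the factor $e^n$ from~(\ref{eq:two}) cancels against the
factors $e^{-\lam_i}$ from Stirling's formula. Finally,
$e\sqrt r\le\binom{r+N}N$ for $r\ge1$, and $\binom{n+N}N\le D(\lam)$. So each of
$e\sqrt n$ and $\prod_ie\sqrt{\lam_i}$ is at most $D(\lam)$.
\end{proof}

\begin{Lemma}\label{lem:high}
For every fixed $\delta\in(0,1)$ we have $\sum_{k\ge\delta n}W_k\to0$.
\end{Lemma}

\begin{proof}
There are only $e^{O(\sqrt n)}$ partitions of $n$. It is therefore enough to
prove, for large $m$, that
\begin{equation}\label{eq:goal}
d_\lam\tr P_\lam^2\le\frac{(d_\lam\tr P_\lam)^2}{d_\lam}\le e^{-\delta n/3}
\end{equation}
for all $\lam$ with level $k\ge\delta n$ and at most $m$ rows. The first
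inequality holds because $P_\lam$ is positive semidefinite. Choose $\tau\in(0,1)$
with $\tau\log(2e/\tau)\le\delta/100$, and put $q=\lceil e^{8/\tau}\rceil$. Let
$s$ be the number of boxes of $\lam$ below row $q$.

\medskip\noindent{\bf Case 1:} $s>\tau n$. Each row below row $q$ has length at
most $n/q$, so
$$\frac{n!}{\prod_i\lam_i!}\ge e^{-n}\prod_i\Bigl(\frac n{\lam_i}\Bigr)^{\lam_i}
\ge e^{-n}q^s\ge e^{7n}.$$
Since $m^2\le n$, we also have $\prod_i\binom{\lam_i+m}m\le\binom{n+m^2}n\le4^n$.
Thus $d_\lam\ge e^{5n}$ by~(\ref{eq:hook}), and (\ref{eq:goal}) follows
from~(\ref{eq:two}).

\medskip\noindent{\bf Case 2:} $s\le\tau n$. Treating the first $q$ rows and the
others separately gives
$$D(\lam)\le\binom{n+N}N^q\binom{s+n}s
\le\bigl(e(m+1)\bigr)^{qn/m}\Bigl(\frac{2e}\tau\Bigr)^{\tau n}
\le e^{\delta n/50}$$
for large $m$. To bound $d_\lam$ from below, fill the antidiagonals of the
diagram one after another, each in an arbitrary order. Every such filling is a
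standard tableau. An antidiagonal with $r$ boxes has $r!\ge2^{r-1}$ orders, and
there are fewer than $\lam_1+m$ antidiagonals. Hence
$d_\lam\ge2^{k-m}\ge2^{\delta n-\sqrt n}$. By Lemma~\ref{lem:amgm}, the middle
expression in~(\ref{eq:goal}) is at most $e^{\delta n/5}\,2^{-\delta n+\sqrt n}$,
which is less than $e^{-\delta n/3}$ for large $n$.
\end{proof}

\begin{Corollary}\label{cor:second}
We have $\limsup\E_\Unif f^2\le e^{1/2}$.
\end{Corollary}

\begin{proof}
Choose $\delta\in(0,1)$ with $C\delta^{1/4}\le1/2$, for the constant $C$ of
Lemma~\ref{lem:low}, and fix an integer $k_0\ge1/\delta$. Once
$\min(N,m)\ge1/\delta$, that lemma gives $W_k\le2^{-k}$ for
$k_0\le k\le\delta n$. With Lemmas \ref{lem:fixed} and~\ref{lem:high}, we get
$$\limsup\sum_kW_k\le\sum_{\ell\ge0}\frac{2^{-\ell}}{\ell!}+2^{1-k_0}
=e^{1/2}+2^{1-k_0}.$$
Let $k_0\to\infty$.
\end{proof}

\subsection{The mixing time}

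\begin{proof}[ of Theorem~\ref{th:density}]
Let $L=\exp(G/\sqrt2-1/4)$. For $M>0$ put $L_M=\min(L,M)$ and
$\Lambda_M=\min(\Lambda,M)$. The law of $Z+1/\sqrt2$ has density $\Lambda$ with
respect to the law of $Z$. So Lemmas \ref{lem:cltmu} and~\ref{lem:cltU} give
$$\E_\Unif[fL_M]=\E_{\mu_3}L_M\to\E[\Lambda\Lambda_M],\qquad
\E_\Unif L_M^2\to\E\Lambda_M^2 .$$
Since $\E\Lambda^2=e^{1/2}$, Corollary~\ref{cor:second} implies
$$\limsup\E_\Unif(f-L_M)^2\le\E(\Lambda-\Lambda_M)^2 .$$
As $M\to\infty$, the right side tends to zero, and so does $\limsup\Unif(L>M)$.
Hence $f-L\to0$ in probability, and $f$ converges in law to $\Lambda$. Fatou's
lemma gives $\liminf\E_\Unif f^2\ge e^{1/2}$, which matches
Corollary~\ref{cor:second}.
\end{proof}

\begin{proof}[ of Theorem~\ref{th:mix}]
The support of $\mu_2$ has $|H_1||H_2|$ elements. By Stirling's formula,
$$\frac{|H_1||H_2|}{n!}\le e^{-n}(e\sqrt m)^N(e\sqrt N)^m\to0,$$
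so $\TVD{\mu_2-\Unif}\to1$. By Theorem~\ref{th:density},
$$\TVD{\mu_3-\Unif}=\E_\Unif(1-f)_+\to\E(1-\Lambda)_+=\erf(1/4).$$

For $t\ge4$, take $\min(N,m)$ so large that $\sum_{k\ge1}W_k\le1$. Then
$\|P_\lam\|_\infty^2\le1/d_\lam$ for every $\lam\ne(n)$. For $n\ge9$, the only
partitions with $d_\lam<n(n-3)/2$ are $(n)$, $(n-1,1)$ and their
transposes~\cite{Rasala}. We have $P_{(n-1,1)}=0$ because $W_1=0$, and $P_\lam=0$
for the two transposes because they have too many rows. So
$\|P_\lam\|_\infty\le2/n$ for all $\lam\ne(n)$. By (\ref{eq:planch}) and the
Cauchy--Schwarz inequality,
$$4\TVD{\mu_t-\Unif}^2\le\sum_{\lam\ne(n)}d_\lam\tr P_\lam^{\,t-1}
\le\Bigl(\frac2n\Bigr)^{t-3}\sum_{k\ge1}W_k\le\Bigl(\frac2n\Bigr)^{t-3}.$$
\end{proof}

\noindent{\bf Remark.} The function $g$ lies in the component $(n-2,2)$ of
$\ell^2(\Omega_2)$. By~(\ref{eq:eigen}), this component adds at least
$(1/2-o(1))\,n^{3-t}$ to~(\ref{eq:planch}). The exponent in
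Theorem~\ref{th:mix} is therefore optimal for the $L^2$ distance.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Random regular graphs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Part (a) of Theorem~\ref{th:graphs} will be a translation of
Theorem~\ref{th:density}. For part (b) we must also show that orienting the edges
of the configuration model makes no asymptotic difference.

Give each of $N$ vertices $2m$ half-edges, and let $\nu_0$ be the uniform law on
pairings of these $2n$ half-edges. Define another law $\nu$ as follows. Choose a
set $S$ containing $m$ half-edges at every vertex, uniformly among such sets, and
pair $S$ with its complement by a uniform bijection.

\begin{Lemma}\label{lem:orient}
We have $\TVD{\nu-\nu_0}\to0$.
\end{Lemma}

\begin{proof}
It suffices to show that $d\nu/d\nu_0$ has second moment $1+o(1)$. Let $S$ and
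$S'$ be independent choices of the set, and let $X=|S\cap S'|$. Of the
$(2n-1)!!$ pairings, $n!$ join $S$ to its complement, and $X!\,(n-X)!$ do so for
both $S$ and $S'$. The second moment is thus $\E h$, where
$$h=2^{-n}\binom{2n}n\Big/\binom nX .$$

The variable $X$ is a sum of $N$ independent hypergeometric variables. Each counts
the successes in $m$ draws without replacement from $2m$ objects, half of which
are successes, and has variance $m^2/(4(2m-1))$. As in~\cite{Serfling}, reveal the
draws one at a time. Draw number $r$ moves the conditional mean within an interval
of length $m/(2m-r)$, and the squares of these lengths have sum at most $1+m/2$.
Put $R=(2X-n)/\sqrt n$. Hoeffding's lemma gives
$$\E\,e^{tR}\le\exp\Bigl(\Bigl(\frac12+\frac1m\Bigr)\frac{t^2}2\Bigr)
\qquad\mbox{for all real }t.$$
Hence $\E\,e^{0.8R^2}\le5$ when $m\ge10$. The same estimate for a single summand
verifies Lyapunov's condition, so $R$ converges in law to $Z/\sqrt2$.

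By Stirling's formula, $h=(1+o(1))\,e^{R^2/2}/\sqrt2$ uniformly for bounded $R$.
Let $H$ be the binary entropy function. The standard bounds
$\binom nX\ge2^{nH(X/n)}/\sqrt{2n}$, $\binom{2n}n\le4^n/\sqrt{\pi n}$ and
$1-H(x)\le(2x-1)^2$ show that $h\le2^{R^2}$ always. Since $\log2<0.8$, the
variables $h$ are uniformly integrable. Therefore
$\E h\to\E\,e^{Z^2/4}/\sqrt2=1$.
\end{proof}

\begin{proof}[ of Theorem~\ref{th:graphs}]
View $T=(T_{ii'})$ as the adjacency matrix of a bipartite multigraph. Under
$\Unif$ it follows the bipartite configuration model, with the cells of a row as
the half-edges of a vertex. Under $\mu_3$ it follows the bipartite permutation
model, by~(\ref{eq:table}). Both laws are invariant under left and right
multiplication by $H_1$, and the double cosets of $H_1$ are the level sets of $T$.
So $f$ is a function of $T$, and it is the likelihood ratio of the two graph
models. It converges in law to $\Lambda$, which is positive and has mean one. By
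Le Cam's first lemma the models are contiguous. Their total variation distance is
$\TVD{\mu_3-\Unif}$.

In the configuration model, a given matrix $T$ has probability proportional to
$1/\prod T_{ii'}!$. In the permutation model its probability is proportional to
the number of tuples $(\pi_1,\ldots,\pi_m)$ that produce it, which is
$Y/\prod T_{ii'}!$. Hence $f=Y/\E Y$. This proves~(a).

For (b), identify the two copies of each vertex. This map preserves contiguity.
It sends the bipartite permutation model to the permutation model of degree $2m$,
and it sends the bipartite configuration model to the multigraph of a pairing
with law $\nu$. By Lemma~\ref{lem:orient}, the latter is within total variation
distance $o(1)$ of the configuration model.
\end{proof}

\section{Concluding remarks and further problems}
\begin{enumerate}
\item Theorem~\ref{th:graphs} concerns multigraphs. When $m\to\infty$, the
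probability of being simple tends to zero, so the theorem does not pass to simple
graphs by conditioning. Is the uniform $m$-regular simple bipartite graph
contiguous to the graph of a uniform $m\times N$ Latin rectangle, for all
$3\le m\le N$?

\item A union of perfect matchings on a single vertex set has no loops. Is it
contiguous to the configuration model conditioned to have no loops, for all
growing degrees? This would cover odd degrees, which (b) does not.

\item Consider an array with $r$ sides of length $m$, in which each round permutes
all lines parallel to one axis and the axes are taken in cyclic order. For fixed
$r$ and $m\to\infty$, we expect that $2r$ rounds are necessary and sufficient,
with a lognormal density after $2r-1$ rounds. We have proved this only for $r=2$.

\item Theorem~\ref{th:mix} says that almost every permutation has nearly its
uniform probability after four rounds. How many rounds are needed before this is
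true of every permutation?
\end{enumerate}

\end{document}
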